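\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[english]{babel}
\usepackage{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\ot}{\otimes}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\BB}{\overline{B}}
\newcommand{\di}{\mathbin{\diamond_{B}}}
\newcommand{\cotens}{\mathbin{\Box}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lco}{{}^{\mathrm{co}}}
\newcommand{\sw}[1]{{}_{\scriptscriptstyle(#1)}}
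\newcommand{\sq}[1]{{}_{\scriptscriptstyle[#1]}}
\newcommand{\LH}{{}^{\cL}_{P}\M}
\newcommand{\RH}{{}^{\cL}\M_{P}}
\newcommand{\ra}{\triangleleft}

\begin{document}

\title{Faithfully flat Hopf Galois extensions of Hopf algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hopf algebroid, bialgebroid, Hopf Galois extension, relative Hopf module, faithful flatness}

\begin{abstract}
We prove Schneider's structure theorem in its full form for Hopf algebroids without antipodes. More precisely, let $\cL$ be a Hopf algebroid which is right faithfully flat over its base and over the opposite of its base. We show that an $\cL$-Galois extension is left faithfully flat if and only if it is right faithfully flat, and that a comodule algebra is such an extension if and only if its canonical map is surjective and the functor of coinvariants is exact. No finiteness, projectivity or splitting is assumed, and the comodule algebra need not be flat over the base. Conversely, among left flat left Hopf algebroids, the symmetry between left and right faithful flatness forces all of our hypotheses. Finally, we show that Schneider's affineness criterion fails for every Hopf algebra whose antipode is not bijective.
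\end{abstract}

\maketitle

\section{Introduction}

A faithfully flat Hopf Galois extension plays the role of a principal bundle, and passing from Hopf algebras to Hopf algebroids replaces the structure group by a groupoid. We work with the Hopf algebroids of \cite{Sch00}. These are left bialgebroids for which two canonical maps are bijective, and they need not have an antipode.

For a Hopf algebra $H$ with bijective antipode over a field, the basic result on such extensions is Schneider's Theorem I \cite{Schneider}. Let $P$ be an $H$-comodule algebra with coinvariants $N$. The theorem has three layers. The first is descent: $N\subseteq P$ is Galois and faithfully flat on one side if and only if the corresponding relative Hopf modules are equivalent to $N$-modules. The second is symmetry: the side does not matter. The third is the affineness criterion: all of this holds as soon as the canonical map is surjective and $P$ is an injective comodule. The proofs of the last two layers use the inverse of the antipode and colinear splittings, see also \cite{Doi,MSTW,SS}.

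For a Hopf algebroid $\cL$ over $B$, Han and Schauenburg \cite[Theorem 3.15]{HS24} obtain the category equivalences for a faithfully flat Galois extension, under the standing assumption that all modules over the base are faithfully flat. A version with fewer flatness assumptions is \cite[Corollary 3.27]{HS25}. In their subsequent work on Ehresmann Hopf algebroids \cite{HS25,HS26}, faithful flatness over $N$ on both sides is taken as a hypothesis. To our knowledge, symmetry and affineness are known only for Hopf algebroids with a bijective antipode, by work of B\"ohm \cite{Boehm} and of Ardizzoni, B\"ohm and Menini \cite{ABM}. In \cite{ABM}, symmetry is proved when $\cL$ is finitely generated and projective, and a Schneider type theorem is proved when a lift of the canonical map is a split epimorphism over the base.

Our main result, Theorem \ref{thm.main}, gives all three layers for any Hopf algebroid $\cL$ which is faithfully flat as a right $B$-module and as a right $\BB$-module, and for any comodule algebra $P$. In this generality, injectivity of $P$ is replaced by exactness of the functor of coinvariants. If $\cL$ is projective over $B$, we recover the criterion by total integrals and show that $P$ is projective over $N$ (Theorem \ref{thm.projective}); for Hopf algebras over a field, see \cite{SS}. The main point of the proof is a substitute for the square of the antipode. To a right comodule $W$ we attach a left comodule $V_W$ with $\cL\ot_{B}V_W\cong\cL\ot_{\BB}W$. This lets us transport coinvariants from one side of $P$ to the other without choosing any splitting.

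We also show that the hypotheses cannot be weakened. Let $\cL$ be a left Hopf algebroid which is flat as a left module over $B$ and $\BB$. Then left and right faithful flatness agree for all $\cL$-Galois extensions if and only if $\cL$ satisfies the hypotheses of the main theorem (Theorem \ref{thm.converse}). One implication between the two sides survives without the anti-left Hopf condition (Theorem \ref{thm.onesided}). The condition on right flatness is invisible in the presence of a bijective antipode, but it can fail for a finite dimensional Hopf algebroid (Example \ref{ex.End}). Finally, we return to Hopf algebras over a field and show that the symmetry and the affineness criterion each characterize bijectivity of the antipode (Theorem \ref{thm.Hopfalgebra}).

\section{Algebraic preliminaries}\label{sec.prelim}

In this section we fix notation and collect the known facts that we use. Algebras are unital algebras over a commutative ring $k$. We write $\BB$ for the opposite of an algebra $B$, and $\bar b\in\BB$ for the element corresponding to $b\in B$. For a left $\BB$-module $W$ and a left $B$-module $V$ we put
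\[
W\di V:=W\ot V/\langle \bar b w\ot v-w\ot bv\rangle .
\]
Summation signs in tensors are often omitted.

\subsection{Hopf algebroids}

A left bialgebroid over $B$ is an algebra $\cL$ with commuting algebra maps $B\to\cL$ and $\BB\to\cL$, which we suppress, and a $B$-coring structure $(\Delta,\varepsilon)$ on the bimodule $b.X.c=b\bar cX$. The coproduct $\Delta(X)=X\sw1\ot X\sw2\in\cL\di\cL$ satisfies $X\sw1\bar b\ot X\sw2=X\sw1\ot X\sw2 b$ and is unital and multiplicative, and the counit satisfies
\[
\varepsilon(1)=1,\qquad \varepsilon(XY)=\varepsilon(X\varepsilon(Y))=\varepsilon(X\overline{\varepsilon(Y)}).
\]
In particular $\Delta(a\bar bXc\bar d)=aX\sw1c\ot\bar bX\sw2\bar d$, and $B$ is a left $\cL$-module by $X\triangleright b=\varepsilon(Xb)$.

\begin{defi}
Consider the maps
\begin{align*}
\lambda&:\cL\ot_{\BB}\cL\to\cL\di\cL, & X\ot Y&\mapsto X\sw1\ot X\sw2Y,\\
\mu&:\cL\ot_{B}\cL\to\cL\di\cL, & X\ot Y&\mapsto X\sw1Y\ot X\sw2 .
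\end{align*}
We call $\cL$ left Hopf if $\lambda$ is bijective, anti-left Hopf if $\mu$ is bijective, and a Hopf algebroid if both are. We call $\cL$ left flat if it is flat over $B$ and over $\BB$ under left multiplication, and right faithfully flat if it is faithfully flat over $B$ and over $\BB$ under right multiplication.
\end{defi}

The co-opposite $\cL^{\cop}$ is a left bialgebroid over $\BB$, and passing to it interchanges $\lambda$ and $\mu$. For a Hopf algebra over a field, $\mu$ is bijective if and only if the antipode is.

\begin{rem}\label{rem.flat}
The counit splits $B\to\cL$ and $\BB\to\cL$ as maps of left modules. So a left flat bialgebroid is faithfully flat as a left module over both algebras. By \cite[Proposition 2.5]{HS25}, a right faithfully flat Hopf algebroid is left flat. The converse holds if $\cL$ has a bijective antipode $S$, since $S(\bar bX)=S(X)b$ and $S^{-1}(bX)=S^{-1}(X)\bar b$. It fails in general by Example \ref{ex.End}.
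\end{rem}

\emph{From now on, $\cL$ is a left flat left bialgebroid over $B$.}

\subsection{Comodules and relative Hopf modules}

A left comodule is a left comodule $V$ over the coring $\cL$, with coaction $\delta(v)=v\sw{-1}\ot v\sw0\in\cL\di V$. It is a $B$-bimodule by $vb=\varepsilon(v\sw{-1}b)v\sw0$, and
\begin{equation}\label{eq.comodule}
\delta(bvb')=bv\sw{-1}b'\ot v\sw0,\qquad v\sw{-1}\bar b\ot v\sw0=v\sw{-1}\ot v\sw0b,
\end{equation}
see \cite[Section 1.4]{Hai}. Left comodules form a monoidal category with unit $B$, where $V\ot_BV'$ has the diagonal coaction $v\ot v'\mapsto v\sw{-1}v'\sw{-1}\ot v\sw0\ot v'\sw0$. By left flatness the category is abelian, with kernels and colimits computed on the underlying modules. The coinvariants
\[
\lco V:=\{v\in V\mid\delta(v)=1\ot v\}
\]
commute with $B$, and they correspond to the comodule maps $B\to V$. For a left $B$-module $Y$, the cofree comodule $\cL\di Y$ has coinvariants $1\ot Y\cong Y$.

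Right comodules are left $\cL^{\cop}$-comodules. Their coactions are written $\rho(w)=w\sw0\ot w\sw1\in W\di\cL$, their tensor product is taken over $\BB$, and their coinvariants are denoted by $W^{\mathrm{co}}$. The cotensor product $W\cotens V\subseteq W\di V$ is the kernel of $\rho\di V-W\di\delta$.

\begin{defi}
A left comodule algebra $P$ is an algebra in the category of left comodules. We write $\LH$ and $\RH$ for the categories of left and right $P$-modules in that category, and call their objects left and right Hopf modules. Put $N=\lco P$. The extension $N\subseteq P$ is Galois if the canonical map
\[
\can:P\ot_NP\to\cL\di P,\qquad p\ot q\mapsto p\sw{-1}\ot p\sw0q,
\]
is bijective.
\end{defi}

Throughout, $P$ denotes a left comodule algebra and $N=\lco P$. Right multiplication by an element of $N$ is an endomorphism of the left Hopf module $P$. For $P=\cL$ we have $N=\BB$ and $\can=\lambda$.

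If $U\in{}^{\cL}_{\cL}\M$ and $M$ is any left $P$-module, then $U\di M$ lies in $\LH$, with
\begin{equation}\label{eq.UM}
p(u\ot m)=p\sw{-1}u\ot p\sw0m,\qquad \delta(u\ot m)=u\sw{-1}\ot(u\sw0\ot m).
\end{equation}
This is well defined by \eqref{eq.comodule}. In particular $\cL\di P$ is a left Hopf module, and $\can$ is a morphism in $\LH$ if $P\ot_NP$ carries the structures of its first factor. Since $N$ commutes with $B$, we can tensor $\can$ with a left comodule $V$ and reorder the factors. This gives a morphism
\begin{equation}\label{eq.canV}
\begin{split}
\can_V:(P\ot_BV)\ot_NP&\to(\cL\ot_BV)\di P,\\
(p\ot v)\ot q&\mapsto(p\sw{-1}\ot v)\ot p\sw0q,
\end{split}
\end{equation}
in $\LH$, where $N$ acts on $P\ot_BV$ by right multiplication on $P$. It is natural in $V$, and it is surjective or bijective whenever $\can$ is.

The bimodule $\cL\di P$ is a $P$-coring with grouplike element $1\ot1$. It is flat as a right $P$-module, and its left comodules are the left Hopf modules. So the structure theorem for Galois corings, see \cite[Theorem 5.6]{Brz} and \cite[28.19]{BW}, reads as follows.

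\begin{lem}\label{lem.descent}
The following are equivalent.
\begin{itemize}
\item[(i)] $N\subseteq P$ is Galois and $P$ is a faithfully flat right $N$-module.
\item[(ii)] $P\ot_N-:{}_N\M\to\LH$ is an equivalence, with quasi-inverse $\lco(-)$.
\item[(iii)] $P$ is a projective generator of $\LH$. That is, $\lco(-)$ is exact on $\LH$ and every left Hopf module is generated over $P$ by its coinvariants.
\end{itemize}
\end{lem}

For $P=\cL$ this is the fundamental theorem of Hopf modules.

\begin{cor}\label{cor.fundamental}
Let $\cL$ be left Hopf and faithfully flat as a right $\BB$-module. Then $\lco(-)$ is exact on ${}^{\cL}_{\cL}\M$, and the action $\cL\ot_{\BB}\lco U\to U$ is bijective for every $U\in{}^{\cL}_{\cL}\M$.
\end{cor}

\subsection{Switching sides}

The next lemma comes from \cite{CGK,Chemla}, see also \cite[Section 3]{HS24} and \cite[Section 3]{HS25}. We include a proof to make clear that no flatness of the comodules is involved.

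\begin{lem}\label{lem.switch}
Let $\cL$ be a Hopf algebroid. For every left comodule $V$ the map
\[
\phi_V:V\ot_B\cL\to\cL\di V,\qquad v\ot X\mapsto v\sw{-1}X\ot v\sw0,
\]
is bijective. The formulas $\bar bv\bar c=cvb$ and $v\mapsto v\sq0\ot v\sq1:=\phi_V^{-1}(1\ot v)$ define a right comodule $V^r$. The functor $V\mapsto V^r$ is an isomorphism of categories which preserves coinvariants. Moreover $B^r=\BB$, the flip is an isomorphism $(V\ot_BV')^r\cong V'^{\,r}\ot_{\BB}V^r$, and
\begin{equation}\label{eq.cotensor}
\lco(V\ot_BV')=V^r\cotens V'.
\end{equation}
\end{lem}

\begin{proof}
For a cofree comodule $V=\cL\di Y$, the map $\phi_V$ is $\mu\di Y$ up to the order of the factors. Every $V$ is the kernel of a comodule map $\cL\di V\to\cL\di\cL\di V$, and the functors $-\ot_B\cL$ and $\cL\di-$ are exact. Hence $\phi_V$ is bijective.

The map $\phi_V$ is colinear from the diagonal to the cofree coaction. So $v\mapsto v\sq0\ot v\sq1$ is a bijection $V\to\lco(V\ot_B\cL)$, with inverse $v\ot X\mapsto\varepsilon(v\sw{-1}X)v\sw0=v\varepsilon(X)$. By flatness, $\lco(V\ot_B\cL)$ is a subcomodule of the right comodule $(V\ot_B\cL,V\ot\Delta)$. Transporting this structure to $V$ gives $V^r$. An element $v$ is coinvariant in $V$ or in $V^r$ exactly when $\phi_V(v\ot1)=1\ot v$, and clearly $B^r=\BB$.

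The same construction for $\cL^{\cop}$ turns a right comodule $W$ into a left comodule $W^l$, by inverting $\psi_W:W\ot_{\BB}\cL\to W\di\cL$, $w\ot X\mapsto w\sw0\ot w\sw1X$. Since $\phi_V^{-1}(X\ot v)=v\sq0\ot v\sq1X$, we have $\psi_{V^r}=\phi_V^{-1}$ up to a flip. Thus $(V^r)^l=V$, and by symmetry $(W^l)^r=W$.

Finally, $\phi_V$ induces a bijection
\[
\Phi:V\ot_B(\cL\di V')\to\cL\di(V\ot_BV'),\qquad v\ot X\ot v'\mapsto v\sw{-1}X\ot v\sw0\ot v'.
\]
It sends $v\sq0\ot v\sq1\ot v'$ to $1\ot v\ot v'$ and $v\ot v'\sw{-1}\ot v'\sw0$ to $\delta(v\ot v')$, which proves \eqref{eq.cotensor}. Also $\phi_{V\ot_BV'}=\Phi\circ(V\ot\phi_{V'})$ sends $v\sq0\ot v'\sq0\ot v'\sq1v\sq1$ to $1\ot v\ot v'$, which proves the claim on the flip.
\end{proof}

\begin{rem}\label{rem.mirror}
Let $\cL$ be a Hopf algebroid. By Lemma \ref{lem.switch}, $P^{\op}$ is a left $\cL^{\cop}$-comodule algebra with coinvariants $N^{\op}$. Its left Hopf modules are the right Hopf modules of $P$, and vice versa. Up to flips, its canonical map is
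\begin{equation}\label{eq.hatcan}
\widehat{\can}:P\ot_NP\to P\ot_B\cL,\qquad p\ot q\mapsto pq\sq0\ot q\sq1,
\end{equation}
and $\phi_P\circ\widehat{\can}=\can$. So $\widehat{\can}$ is surjective or bijective exactly when $\can$ is, compare \cite[Lemma 3.21]{HS24}. The \emph{mirror image} of a statement on $(\cL,P)$ is the same statement applied to $(\cL^{\cop},P^{\op})$.
\end{rem}

\section{Faithful flatness over left Hopf algebroids}

In this section we study exactness of the functor of coinvariants. We then prove the part of the main theorem which does not need the anti-left Hopf condition.

\subsection{Exactness of coinvariants}

\begin{lem}\label{lem.exact}
The following are equivalent.
\begin{itemize}
\item[(i)] The functor $\lco(-)$ is exact on $\LH$.
\item[(ii)] For every surjective map $f:V\to B$ of left comodules there is an element $\xi\in\lco(P\ot_BV)$ with $(P\ot f)(\xi)=1$.
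\end{itemize}
Assume that they hold, and let an algebra $R$ act from the right on $M\in\LH$ by Hopf module endomorphisms. Then for every left $R$-module $Y$ the natural map
\begin{equation}\label{eq.basechange}
(\lco M)\ot_RY\to\lco(M\ot_RY)
\end{equation}
is bijective.
\end{lem}

\begin{proof}
Since $P\ot f$ is a surjection in $\LH$, (i) implies (ii). Assume (ii). Let $g:M\to M'$ be a surjection in $\LH$ and $m'\in\lco M'$. Let $V$ be the pullback of $g$ and of the comodule map $B\to M'$, $b\mapsto bm'$, with projections $f:V\to B$ and $u:V\to M$. Then $f$ is surjective, so we can choose $\xi=p\ot v$ as in (ii). The element $p\,u(v)\in M$ is coinvariant, and $g(p\,u(v))=pf(v)m'=m'$. As $\lco(-)$ is always left exact, this proves (i).

Under (i), both sides of \eqref{eq.basechange} are right exact in $Y$ and commute with direct sums. They agree for $Y=R$, hence for all $Y$.
\end{proof}

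\begin{defi}
A left comodule $V$ is weakly coflat if the functor $-\cotens V$ on right comodules preserves surjections.
\end{defi}

If $V$ is flat as a left $B$-module, then $-\cotens V$ is left exact, and this is the usual notion of coflatness. For $B=k$ a field, it means that $V$ is an injective comodule.

\begin{cor}\label{cor.coflat}
Let $\cL$ be a Hopf algebroid. The following are equivalent.
\begin{itemize}
\item[(i)] The functor $\lco(-)$ is exact on $\RH$.
\item[(ii)] $P$ is weakly coflat.
\item[(iii)] For every surjective map $W\to\BB$ of right comodules, the image of $W\cotens P\to\BB\cotens P=N$ contains $1$.
\end{itemize}
\end{cor}

\begin{proof}
By \eqref{eq.cotensor}, $W\cotens P$ is the space of coinvariants of the right Hopf module $W^l\ot_BP$. So (i) implies (ii), which implies (iii). That (iii) implies (i) is the mirror image of Lemma \ref{lem.exact}.
\end{proof}

\subsection{From left to right faithful flatness}

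\begin{thm}\label{thm.onesided}
Let $\cL$ be a left flat left Hopf algebroid which is faithfully flat as a right $\BB$-module. Let $N\subseteq P$ be a Galois extension such that $P$ is a faithfully flat left $N$-module. Then $P$ is a faithfully flat right $N$-module, and $P\ot_N-:{}_N\M\to\LH$ is an equivalence.
\end{thm}

\begin{proof}
We check condition (iii) of Lemma \ref{lem.descent}. Let $V$ be a left comodule. As $P$ is a flat left $N$-module, $-\ot_NP$ commutes with taking coinvariants. So the bijection \eqref{eq.canV} restricts to a bijection
\begin{equation}\label{eq.coinvbij}
\lco(P\ot_BV)\ot_NP\to\lco\big((\cL\ot_BV)\di P\big).
\end{equation}

Let $f:V\to B$ be a surjective comodule map. The image $I$ of $\lco(P\ot_BV)$ under $P\ot f$ is a right ideal of $N$. By Corollary \ref{cor.fundamental} there is $\zeta\in\lco(\cL\ot_BV)$ with $(\cL\ot f)(\zeta)=1$. By \eqref{eq.coinvbij} we can write $\zeta\ot1=\can_V(\sum\xi_i\ot q_i)$ with $\xi_i$ coinvariant. Applying $f$ gives $1\ot1=1\ot\sum n_iq_i$ with $n_i\in I$. Hence $IP=P$, and $I=N$ by faithful flatness. By Lemma \ref{lem.exact}, $\lco(-)$ is exact on $\LH$.

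Now let $V$ be arbitrary, and let $M_0\subseteq P\ot_BV$ be the $P$-submodule generated by the coinvariants. It is a right $N$-submodule. By \eqref{eq.coinvbij}, the $P$-submodule $\can_V(M_0\ot_NP)$ contains $\zeta\ot q$ for all $\zeta\in\lco(\cL\ot_BV)$ and $q\in P$. So it contains
\[
p(\zeta\ot q)=p\sw{-1}\zeta\ot p\sw0q
\]
for all $p\in P$. As $\can$ is surjective, it contains $X\zeta\ot q$ for all $X\in\cL$. By Corollary \ref{cor.fundamental} these elements span $(\cL\ot_BV)\di P$. Therefore $M_0\ot_NP=(P\ot_BV)\ot_NP$, and $M_0=P\ot_BV$ by faithful flatness. Every left Hopf module $M$ is a quotient of $P\ot_BM$, so it is generated by its coinvariants.
\end{proof}

\begin{rem}
The equivalence in Theorem \ref{thm.onesided} is the first half of \cite[Theorem 3.15]{HS24}, here without any flatness of $P$ over $B$. The inverse of the counit used there is seen to take values in $P\ot_N\lco M$ once $P$ is known to be a flat \emph{right} $N$-module. The theorem supplies this step. The case $P=\cL$ shows that the assumption on the right $\BB$-module $\cL$ is necessary.
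\end{rem}

\section{The structure theorem}

In this section we compare the coinvariants of $P\ot_BV$ with those of $V\ot_BP$, and we deduce the main theorem. We then treat Hopf algebroids which are projective over the base.

\subsection{Comparing left and right coinvariants}

For a right comodule $W$, let $U_W:=\cL\ot_{\BB}W$. It is a left $\cL$-module through its first factor, and it has a left and a right coaction,
\[
\delta(X\ot w)=X\sw1\ot(X\sw2\ot w),\qquad \rho(X\ot w)=(X\sw1\ot w\sw0)\ot X\sw2w\sw1 .
\]
With $\delta$ it is an object of ${}^{\cL}_{\cL}\M$, and with $\rho$ it is an object of the corresponding category for $\cL^{\cop}$. The map $W\to U_W$, $w\mapsto1\ot w$, is right colinear. We put
\[
V_W:=(U_W)^{\mathrm{co}}=\{u\in U_W\mid\rho(u)=u\ot1\}.
\]
The following lemma is an instance of the structure theory of two-sided Hopf modules, compare \cite{HS25}.

\begin{lem}\label{lem.companion}
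Let $\cL$ be anti-left Hopf and faithfully flat as a right $B$-module. Then $V_W$ is a left subcomodule of $U_W$, and
\[
\theta:\cL\ot_BV_W\to U_W,\qquad X\ot v\mapsto Xv,
\]
is an isomorphism in ${}^{\cL}_{\cL}\M$. For $X\in\cL$ and $v\in V_W$ we have
\begin{equation}\label{eq.rhoXv}
\rho(Xv)=X\sw1v\ot X\sw2 .
\end{equation}
The functor $W\mapsto V_W$ preserves surjections, and $V_{\BB}=B$.
\end{lem}

\begin{proof}
The left $\BB$-action on $U_W$ commutes with $\delta$, so $U_W\di\cL$ is a left comodule through its first factor. By coassociativity the map $u\mapsto\rho(u)-u\ot1$ is left colinear. Its kernel $V_W$ is therefore a left subcomodule. The map $\theta$ is $\cL$-linear and left colinear because $U_W\in{}^{\cL}_{\cL}\M$. Equation \eqref{eq.rhoXv} follows from $\rho(Xu)=X\sw1u\sw0\ot X\sw2u\sw1$. Corollary \ref{cor.fundamental} for $\cL^{\cop}$ shows that $\theta$ is bijective and that $W\mapsto V_W$ preserves surjections. Finally $U_{\BB}=\cL$, whose right coinvariants are $B$.
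\end{proof}

If $\cL$ is a Hopf algebra with bijective antipode, then $V_W$ is $W^l$ with its coaction twisted by $S^{-2}$. In general we only use $V_W$ through the isomorphism $\theta$.

\begin{prop}\label{prop.crossing}
Let $\cL$ be anti-left Hopf and faithfully flat as a right $B$-module. Assume that $\lco(-)$ is exact on $\LH$. Then there is a map
\[
c_W:\lco(P\ot_BV_W)\to W\cotens P,
\]
natural in the right comodule $W$, such that $c_{\BB}$ is the identity of $N$. If $\can$ is surjective, then the image of $c_W$ generates $W\di P$ as a right $P$-module.
\end{prop}

\begin{proof}
Write $U=U_W$ and $V=V_W$. Let $M$ be a left $P$-module, and consider the Hopf module $U\di M$ of \eqref{eq.UM}. We first show that
\begin{equation}\label{eq.iota}
\iota_M:W\di M\to U\di M,\qquad w\ot m\mapsto(1\ot w)\ot m,
\end{equation}
is injective with image $\lco(U\di M)$. The algebra $\BB$ acts on $\cL\di M$ from the right by $(X\ot m)\bar b=X\bar b\ot m$. This is an action by Hopf module endomorphisms, and reordering the factors gives $U\di M\cong(\cL\di M)\ot_{\BB}W$ in $\LH$. On the coinvariants $\lco(\cL\di M)=1\ot M$ the action is $(1\ot m)\bar b=1\ot bm$. So \eqref{eq.basechange} gives
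\[
\lco(U\di M)\cong(1\ot M)\ot_{\BB}W\cong W\di M,
\]
and this isomorphism is $\iota_M$.

Next, consider the morphism in $\LH$
\[
\kappa:P\ot_BV\to U\di P,\qquad\kappa(p\ot v)=p\sw{-1}v\ot p\sw0 .
\]
By \eqref{eq.canV} and Lemma \ref{lem.companion} it is well defined, and
\begin{equation}\label{eq.kappa}
(\theta\di P)\circ\can_V(x\ot q)=\kappa(x)q
\end{equation}
for $x\in P\ot_BV$ and $q\in P$. Its image lies in $U\cotens P$. Indeed,
\[
(\rho\di P)\kappa(p\ot v)=p\sw{-2}v\ot p\sw{-1}\ot p\sw0=(U\di\delta)\kappa(p\ot v),
\]
where the first step uses \eqref{eq.rhoXv}. If $\xi\in P\ot_BV$ is coinvariant, then so is $\kappa(\xi)$. Hence there is a unique $c_W(\xi)\in W\di P$ with
\[
\iota_P(c_W(\xi))=\kappa(\xi).
\]
Since $w\mapsto1\ot w$ is right colinear,
\[
\iota_{\cL\di P}\big((\rho\di P-W\di\delta)(c_W(\xi))\big)=(\rho\di P-U\di\delta)(\kappa(\xi))=0 .
\]
Here $\cL\di P$ is a left $P$-module by \eqref{eq.UM}, so $\iota_{\cL\di P}$ is injective by the first paragraph. Thus $c_W(\xi)\in W\cotens P$. Naturality follows from that of $\kappa$ and $\iota_P$. For $W=\BB$ and $n\in N$ we have $\kappa(n)=1\ot n$, so $c_{\BB}(n)=n$.

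Finally, let $\can$ be surjective. Then \eqref{eq.kappa} is a surjection $(P\ot_BV)\ot_NP\to U\di P$ in $\LH$, so it is surjective on coinvariants. By \eqref{eq.basechange} the coinvariants of the source are $\lco(P\ot_BV)\ot_NP$, and those of the target are $\iota_P(W\di P)$. The element $\xi\ot q$ is sent to $\kappa(\xi)q=\iota_P(c_W(\xi)q)$. As $\iota_P$ is injective, the elements $c_W(\xi)q$ span $W\di P$.
\end{proof}

\begin{cor}\label{cor.crossing}
Let $\cL$ be a Hopf algebroid which is faithfully flat as a right $B$-module. If $\lco(-)$ is exact on $\LH$, then it is exact on $\RH$. If moreover $\can$ is surjective, then every right Hopf module is generated by its coinvariants.
\end{cor}

\begin{proof}
Let $W\to\BB$ be a surjection of right comodules. Then $V_W\to B$ is surjective, so by Lemma \ref{lem.exact} some $\xi\in\lco(P\ot_BV_W)$ is mapped to $1\in N$. By naturality, $c_W(\xi)\in W\cotens P$ is mapped to $1$ as well. Corollary \ref{cor.coflat} gives the first claim.

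For $M\in\RH$ take $W=M^r$. Then $W\di P=M\ot_BP$, and $W\cotens P$ is its space of coinvariants by \eqref{eq.cotensor}. So $M\ot_BP$ is generated by its coinvariants, and hence so is its quotient $M$.
\end{proof}

\subsection{Symmetry and the affineness criterion}

We can now prove the main theorem. Recall from Remark \ref{rem.flat} that its hypothesis implies left flatness.

\begin{thm}\label{thm.main}
Let $\cL$ be a right faithfully flat Hopf algebroid over $B$, let $P$ be a left $\cL$-comodule algebra, and $N=\lco P$. The following are equivalent.
\begin{itemize}
\item[(1)] $N\subseteq P$ is Galois and $P$ is a faithfully flat left $N$-module.
\item[(2)] $N\subseteq P$ is Galois and $P$ is a faithfully flat right $N$-module.
\item[(3)] $P\ot_N-:{}_N\M\to\LH$ is an equivalence.
\item[(4)] $-\ot_NP:\M_N\to\RH$ is an equivalence.
\item[(5)] $\can$ is surjective and $\lco(-)$ is exact on $\LH$.
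\item[(6)] $\can$ is surjective and $P$ is weakly coflat.
\end{itemize}
\end{thm}

\begin{proof}
By Lemma \ref{lem.descent} we have (2)$\Leftrightarrow$(3)$\Rightarrow$(5). By Corollary \ref{cor.crossing}, (5) implies that $P$ is a projective generator of $\RH$. This gives (4) by the mirror image of Lemma \ref{lem.descent}.

The hypotheses also hold for $\cL^{\cop}$. By Remark \ref{rem.mirror} and Corollary \ref{cor.coflat}, the mirror images of (2), (3), (4) and (5) are (1), (4), (3) and (6). So we also have (1)$\Leftrightarrow$(4)$\Rightarrow$(6)$\Rightarrow$(3), which closes the circle.
\end{proof}

\begin{rem}
For right faithfully flat Hopf algebroids, the two-sided faithful flatness over the coinvariants assumed in \cite{HS25,HS26} can therefore be checked on either side, or through (5) or (6). By Remark \ref{rem.flat}, Theorem \ref{thm.main} also applies to the left bialgebroid of any left flat Hopf algebroid with bijective antipode. For these it dispenses with the finiteness and splitting hypotheses of \cite{ABM}. On the other hand, the Schneider type theorem of \cite{ABM} does not assume flatness of $\cL$, so it is not a special case of ours.
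\end{rem}

\subsection{Total integrals and projectivity}

Following \cite{Doi}, a total integral is a colinear map $\gamma:\cL\to P$ with $\gamma(1)=1$. The comodule $P$ is relative injective if $\delta:P\to\cL\di P$ has a colinear retraction. To relate these notions to Theorem \ref{thm.main} we need descent of projectivity.

A left $N$-module $Y$ is Mittag-Leffler if the natural map $(\prod X_i)\ot_NY\to\prod(X_i\ot_NY)$ is injective for every family of right $N$-modules. We use the following facts from \cite[Part II, \S2]{RG}, which hold over any ring. Projective modules are Mittag-Leffler. In a flat Mittag-Leffler module, every countable subset lies in a countably generated pure submodule, and every such submodule is projective. The next proof adapts the commutative argument of \cite{RG,Perry}. Flatness need not descend over noncommutative rings, so we assume it and keep track of purity.

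\begin{lem}\label{lem.RG}
Let $N\subseteq P$ be a ring extension such that $P$ is a faithfully flat left $N$-module. If $Y$ is a flat left $N$-module and $P\ot_NY$ is a projective $P$-module, then $Y$ is projective.
\end{lem}

\begin{proof}
For right $N$-modules $X_i$ the maps $X_i\to X_i\ot_NP$ are injective. Since $Y$ is flat and $P\ot_NY$ is Mittag-Leffler, the composite
\[
\Big(\prod X_i\Big)\ot_NY\to\Big(\prod(X_i\ot_NP)\Big)\ot_P(P\ot_NY)\to\prod(X_i\ot_NP\ot_NY)
\]
is injective. It factors through $\prod(X_i\ot_NY)$, so $Y$ is Mittag-Leffler.

By Kaplansky's theorem \cite{Kaplansky}, $P\ot_NY=\bigoplus E_i$ with each $E_i$ countably generated. Call a submodule $Y'\subseteq Y$ adapted if it is pure and $P\ot_NY'$ is the sum of some of the $E_i$. Let $Y'\neq Y$ be adapted. Then $Y/Y'$ is flat, and $P\ot_N(Y/Y')$ is the sum of the remaining $E_i$. So $Y/Y'$ is Mittag-Leffler by the first paragraph. Choose nonzero countably generated pure submodules $Y_0\subseteq Y_1\subseteq\cdots$ of $Y/Y'$ as follows: $P\ot_NY_n$ lies in a sum of countably many $E_i$, and we take $Y_{n+1}$ such that $P\ot_NY_{n+1}$ contains this sum. The union of the $Y_n$ is countably generated and pure, hence projective. Its preimage $Y''\subseteq Y$ is adapted, and $Y''/Y'$ is nonzero and projective.

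Unions of chains of adapted submodules are adapted. By transfinite induction, $Y$ is the union of a continuous well ordered chain which starts at $0$ and has projective successive quotients. Therefore $Y$ is projective.
\end{proof}

\begin{thm}\label{thm.projective}
In the situation of Theorem \ref{thm.main}, consider the following conditions.
\begin{itemize}
\item[(7)] $\can$ is surjective and $P$ has a total integral.
\item[(8)] $\can$ is surjective and $P$ is relative injective.
\item[(9)] $N\subseteq P$ is Galois, and the left $N$-module $P$ is projective and has $N$ as a direct summand.
\end{itemize}
Then $(9)\Rightarrow(8)\Rightarrow(7)\Rightarrow(5)$. If $\cL$ is projective as a left $B$-module, then all of $(1)$--$(9)$ are equivalent.
\end{thm}

\begin{proof}
Assume (9), and let $\pi:P\to N$ be a left $N$-linear retraction. Then $(P\ot\pi)\circ\can^{-1}$ is a colinear retraction of $\delta$, which gives (8). If $\nu$ is such a retraction, then $X\mapsto\nu(X\ot1)$ is a total integral, which gives (7). Let $\gamma$ be a total integral and $f:V\to B$ a surjective comodule map. By Corollary \ref{cor.fundamental} some $\zeta\in\lco(\cL\ot_BV)$ is mapped to $1$. Then $(\gamma\ot V)(\zeta)$ satisfies condition (ii) of Lemma \ref{lem.exact}, which gives (5).

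Now let $\cL$ be a projective left $B$-module and assume (1). Then $N$ is pure in the flat left $N$-module $P$, so $Y=P/N$ is flat. The bijection \eqref{eq.hatcan} is left $P$-linear and sends $p\ot1$ to $p\ot1$. Hence
\[
P\ot_NY\cong P\ot_B(\cL/B).
\]
As $\cL/B\cong\ker\varepsilon$ is a projective left $B$-module, $P\ot_NY$ is projective. By Lemma \ref{lem.RG}, $Y$ is projective. Thus $P\cong N\oplus Y$, which is (9).
\end{proof}

By the mirror image, if $\cL$ is projective as a left $\BB$-module, then (1)--(6) imply that $P$ is a projective right $N$-module with direct summand $N$.

\section{Necessity of the hypotheses}

In this section we prove a converse to Theorem \ref{thm.main}. We then examine the affineness criterion for ordinary Hopf algebras.

\subsection{A converse to the structure theorem}

\begin{thm}\label{thm.converse}
Let $\cL$ be a left flat left Hopf algebroid. The following are equivalent.
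\begin{itemize}
\item[(a)] $\cL$ is a right faithfully flat Hopf algebroid.
\item[(b)] For every Galois extension $N\subseteq P$, the left $N$-module $P$ is faithfully flat if and only if the right $N$-module $P$ is.
\end{itemize}
\end{thm}

\begin{proof}
By Theorem \ref{thm.main}, (a) implies (b). Assume (b). The extension $\BB\subseteq\cL$ is Galois and left faithfully flat. So $\cL$ is a faithfully flat right $\BB$-module, and Corollary \ref{cor.fundamental} applies.

We show that $\mu$ is bijective. Let
\[
M=\cL\oplus(\cL\ot_B\cL),
\]
an $\cL$-bimodule in the category of left comodules, where $\cL$ acts on the outer factors of $\cL\ot_B\cL$. Let $P=\cL\oplus M$ be the comodule algebra with $M^2=0$. Its coinvariants are $N=\BB\oplus Z$, where
\[
Z=\lco M=\BB\oplus Z_0,\qquad Z_0=\lco(\cL\ot_B\cL).
\]
As $P\in{}^{\cL}_{\cL}\M$, multiplication $\cL\ot_{\BB}N\to P$ is an isomorphism of right $N$-modules. Hence $P$ is a faithfully flat right $N$-module. Moreover $\can$ is identified with $\lambda\ot_{\cL}P:\cL\ot_{\BB}P\to\cL\di P$, which is bijective. By (b), $P$ is a flat left $N$-module.

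Therefore multiplication $Z\ot_NP\to P$ is injective. Since $ZM=0$, we have $ZP=Z\cL$ and
\[
Z\ot_NP=Z\ot_{\BB}(P/ZP)=(Z\ot_{\BB}\cL)\oplus\big(Z\ot_{\BB}(M/Z\cL)\big).
\]
Multiplication vanishes on the second summand, so this summand is zero. As $\BB$ is a direct summand of $Z$, we get $M=Z\cL$. So $Z\ot_{\BB}\cL\to M$ is bijective, and hence so is the right $\cL$-linear map
\[
\vartheta:Z_0\ot_{\BB}\cL\to\cL\ot_B\cL,\qquad z\ot X\mapsto zX .
\]
The left $\cL$-module $B$ is free over $\BB$ with basis $1$. Applying $-\ot_{\cL}B$ to $\vartheta$ thus shows that
\[
\sigma:Z_0\to\cL,\qquad X\ot Y\mapsto X\varepsilon(Y),
\]
is bijective. It satisfies $\sigma(z\bar b)=\sigma(zb)=\sigma(bz)=b\sigma(z)$, because coinvariants commute with $B$.

The map $\mu$ is colinear from the diagonal to the cofree coaction. So for $z=X\ot Y\in Z_0$ we have
\[
\mu(z)=1\ot\varepsilon(X\sw1Y)X\sw2=1\ot\sigma(z).
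\]
It follows that $\mu\vartheta(z\ot X')=X'\ot\sigma(z)$ for all $X'\in\cL$. Since $\sigma$ is bijective, so is $\mu\vartheta$, and hence so is $\mu$.

Now $\cL$ is a Hopf algebroid, and by Remark \ref{rem.mirror} condition (b) holds for $\cL^{\cop}$. The first paragraph, applied to $\cL^{\cop}$, shows that $\cL$ is a faithfully flat right $B$-module.
\end{proof}

Right faithful flatness is a real restriction, even in finite dimensions.

\begin{exa}\label{ex.End}
Let $B$ be a finite dimensional algebra over a field $k$, and let $\cL=\End_k(B)$ be the bialgebroid of \cite{Lu}. Here $b$ and $\bar b$ are left and right multiplication by $b$. We identify $\cL\di\cL$ with $\Hom_k(B\ot B,B)$ by $(f\ot g)(x\ot y)=f(x)g(y)$. Then $\Delta(f)(x\ot y)=f(xy)$ and $\varepsilon(f)=f(1)$, so
\[
\lambda(f\ot g)(x\ot y)=f(xg(y)),\qquad\mu(f\ot g)(x\ot y)=f(g(x)y).
\]
As a left module over $B$ or $\BB$, $\cL=B\ot B^*$ is free on a basis of $B^*\subseteq\cL$. For $\beta\in B^*$ we have $\lambda(f\ot\beta)(x\ot y)=f(x)\beta(y)$ and $\mu(f\ot\beta)(x\ot y)=\beta(x)f(y)$. Hence $\cL$ is a left flat Hopf algebroid.

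As a right $\BB$-module, however, $\cL$ is a direct sum of copies of the left $B$-module $B^*$. It is flat only if $B$ is self-injective. Take for $B$ the upper triangular $2\times2$ matrices. Then $\BB\subseteq\cL$ is a Galois extension which is free on the left and not flat on the right. So (1) holds, while (2) and (3) fail.
\end{exa}

\subsection{Hopf algebras with non-bijective antipode}

Let $H$ be a Hopf algebra over a field $k$, with antipode $S$. Recall that $S$ need not be bijective \cite{Takeuchi}. Theorem \ref{thm.converse} shows that the symmetry then fails. We now show that the affineness criterion fails as well.

The convolution algebra $R=H^*$ is a right $H$-module algebra by $(r\ra h)(g)=r(hg)$. Let $A=H\#R$ be the smash product. It is $H\ot R$ as a vector space, and
\begin{equation}\label{eq.smash}
rh=h\sw1(r\ra h\sw2),\qquad\text{whence}\qquad(r\ra h\sw1)S(h\sw2)=S(h)r .
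\end{equation}
With $\delta(hr)=h\sw1\ot h\sw2r$, it is a left comodule algebra with coinvariants $R$. Its canonical map is $\lambda\ot_HA$, which is bijective.

The colinear endomorphisms of the right comodule $H$ are the maps $h\mapsto r(h\sw1)h\sw2$ with $r\in R$. Let $e_0\in R$ be the idempotent of a projection onto an injective hull of $k1$. Then $e_0(1)=1$, and $e_0Re_0$ is local because the hull is an indecomposable injective. Put
\[
e=1-e_0,\qquad I=ReR .
\]
The ring $R/I$ is a quotient of $e_0Re_0$, and the character $r\mapsto r(1)$ vanishes on $I$. So $R/I$ is local with residue field $k$. Consequently a matrix $(x_{mj})\in M_n(R)$ with $x_{mj}(1)=\delta_{mj}$ is invertible modulo $I$. For such a matrix and $a_1,\dots,a_n\in A$ we get
\begin{equation}\label{eq.nakayama}
\sum_jx_{mj}a_j=0\ \text{ for all }m\quad\Longrightarrow\quad a_1,\dots,a_n\in IA .
\end{equation}

\begin{lem}\label{lem.collapse}
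If $S$ is not bijective, then $IA=A$.
\end{lem}

\begin{proof}
Since $IA$ is a right ideal, it suffices to show that $1\in IA$.

First let $S$ be non-injective, and take $0\neq h\in\ker S$. Write $\Delta(h)=\sum_{j=1}^nw_j\ot u_j$ with the $w_j$ linearly independent. The span $U$ of the $u_j$ satisfies $\Delta(U)\subseteq H\ot U$, and it contains some $u$ with $\varepsilon(u)=1$. Choose $x_m\in R$ with $x_m(w_j)=\delta_{mj}$. By \eqref{eq.smash},
\[
\sum_j(x_m\ra w_j)S(u_j)=S(h)x_m=0 .
\]
So $S(U)\subseteq IA$ by \eqref{eq.nakayama}, and $1=S(S(u\sw1)u\sw2)=S(u\sw2)S^2(u\sw1)\in IA$.

Now let $S$ be injective and not surjective. Let $v=(v_{ij})$ be the $n\times n$ coefficient matrix of a nonzero left comodule $k^n$, so that $\Delta(v_{ij})=\sum_lv_{il}\ot v_{lj}$ and $\varepsilon(v_{ij})=\delta_{ij}$. Let $T_v\subseteq H^n$ be the right $H$-submodule generated by the rows of $v$. For $c\in k^n$ and $g\in H^n$ we have
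\[
c_j=\sum_lv_{lj}g_l\ \text{ for all }j\quad\Longleftrightarrow\quad S(g_l)=\sum_jc_jv_{jl}\ \text{ for all }l .
\]
To see this, apply the injective map $S$ to the left equations and use that $(S(v_{ij}))$ is the inverse matrix of $v$. Hence $T_v\cap k^n=\delta^{-1}(S(H)\ot k^n)$. This is a subcomodule of $k^n$, since $S(H)$ is a subcoalgebra.

We claim that $T_v\cap k^n=0$ for some $v$. Otherwise $T_v=H^n$ for every simple comodule, that is, the transpose of its coefficient matrix is right invertible. In a suitable basis, any coefficient matrix is block triangular with diagonal blocks coming from simple comodules. Its transpose is then right invertible too. So $T_v\cap k^n=k^n$ for all $v$, and $S(H)$ contains all matrix coefficients. As these span $H$, this is a contradiction. (This step is a case of Chirvasitu's theorem \cite{Chirvasitu} that an antipode is surjective if its image contains the coradical.)

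Fix $v$ with $T_v\cap k^n=0$. For each $m$, choose a linear form $(x_{m1},\dots,x_{mn})\in R^n$ on $H^n$ which vanishes on $T_v$ and has $x_{mj}(1)=\delta_{mj}$. Then $\sum_jx_{mj}\ra v_{lj}=0$ for all $l$, and by \eqref{eq.smash}
\[
\sum_jx_{mj}v_{ij}=\sum_lv_{il}\sum_j(x_{mj}\ra v_{lj})=0 .
\]
So all $v_{ij}$ lie in $IA$ by \eqref{eq.nakayama}, and $1=\sum_jv_{1j}S(v_{j1})\in IA$.
\end{proof}

\begin{thm}\label{thm.Hopfalgebra}
Let $H$ be a Hopf algebra over a field. The following are equivalent.
\begin{itemize}
\item[(a)] The antipode of $H$ is bijective.
\item[(b)] Every left $H$-Galois extension which is right faithfully flat is left faithfully flat.
\item[(c)] Every left $H$-comodule algebra which is injective as a comodule and has a surjective canonical map is a Galois extension, faithfully flat on at least one side.
\end{itemize}
\end{thm}

\begin{proof}
That (a) implies (b) and (c) is Schneider's theorem, or Theorem \ref{thm.main}. By Theorems \ref{thm.onesided} and \ref{thm.converse}, (b) implies (a).

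Assume that $S$ is not bijective. We show that (c) fails for $P=eAe$, which is a comodule algebra with unit $e$. The map $a\mapsto eae$ is a colinear projection of the cofree comodule $A$ onto $P$. So $P$ is injective.

By Lemma \ref{lem.collapse} we have $A=ReA$. Hence $A\ot_RA$ is spanned by elements $ae\ot ea'$, and their images under the canonical map of $A$ span $H\ot A$. Multiplying the second tensor factor by $e$ on both sides, we see that $H\ot P$ is spanned by the elements
\[
(eae)\sw{-1}\ot(eae)\sw0\,ea'e .
\]
So the canonical map of $P$ is surjective.

Let $Q=A\ot_R(R/I)\cong H\ot R/I$. This is a nonzero left Hopf module over $A$, with coinvariants $1\ot R/I$. Then $M=eQ$ is a left Hopf module over $P$. It is nonzero, since $Q=ReAQ=RM$. But $e$ acts as the identity on $M$ and as zero on $\lco Q$, so $\lco M=0$. Thus $P$ does not generate ${}^H_P\M$. By Lemma \ref{lem.descent}, $P$ is not a right faithfully flat Galois extension. By Theorem \ref{thm.onesided}, it is not a left faithfully flat one either.
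\end{proof}

\end{document}
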